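\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Instrument Monotonicity and Repeated Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The causal interpretation of instrumental variables rests on monotonicity, which for a single binary decision is equivalent to a model of rational choice. This paper proves the corresponding equivalence for a treatment that is chosen repeatedly and reversibly by forward-looking agents whose payoffs and information depend on experience. A subsidy weakly raises the cumulative take-up of every such agent if and only if its present value is nonnegative and does not rise over time. When that value strictly declines, every nonanticipating response with this monotonicity is optimal for some costs. If outcomes are indexed by experience, or are conditionally i.i.d.\ draws from which agents learn, one binary instrument point identifies up to $T(T+1)/2$ local average treatment effects in $T$ periods. We also find the sharp testable implications of the model and the state spaces on which the monotonicity holds.
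\end{abstract}

\newpage
\section{Introduction}

Instrumental variables (IV) are a standard tool for learning about treatments that people choose for themselves. When the choice is made once, the theory is complete. Under monotonicity, an instrument identifies an average effect for compliers \citep{IA94}. Monotonicity is equivalent to a threshold model of choice \citep{V02}, and its testable implications are known exactly \citep{BP97,K15}. Many treatments, however, are chosen over and over. A patient decides each month whether to take a drug, and a worker decides each year whether to work. A subsidy may lead such an agent to try the treatment early, dislike it, and quit just when she would otherwise have started. She is then a defier, and the IV estimand for that period can have the wrong sign. To our knowledge, it has remained open whether the static theory has a counterpart for reversible treatments chosen by agents who plan ahead and learn.

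We show that it does. The appropriate condition is \emph{cumulative monotonicity}: by every date, a higher value of the instrument has produced at least as many treated periods. We consider agents whose payoffs and information depend on past choices through their experience with each alternative. Payoffs are otherwise unrestricted, learning may spill over between alternatives, and beliefs may be wrong. Our main result is that cumulative monotonicity is exactly the behavioral content of optimal choice in this class, when the instrument scales a subsidy whose present value declines over time.

Our second set of results concerns identification. Ask, for each pair $(j,k)$, whether an agent's $(k+1)$th treated period comes before her $(j+1)$th untreated period. Each answer is a binary treatment that satisfies ordinary monotonicity. If outcomes are indexed by experience, or are i.i.d.\ given a latent type, each of these treatments has its own point identified local average treatment effect (LATE). Effects may differ freely across compliance groups. If outcomes depend on the treatment path in an arbitrary way, the instrument still identifies an average effect of bringing treatment forward by one period.

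We also determine how far the monotonicity extends. It fails for some agent under any subsidy schedule whose present value rises. It also fails on any state space that remembers the order of past choices. Switching costs are the leading example, and for them we give a sufficient condition with a sharp constant.

We contribute to a growing literature on IV with dynamic treatments. \citet{HN07} and \citet{H21} identify population average effects using support conditions and structure on outcomes. \citet{SS24} identify dynamic LATEs when a new encouragement is assigned in each period and noncompliance is one-sided. We use one instrument, assigned once, and allow agents to move in and out of treatment.

Two recent papers are closest to ours, and both study an irreversible treatment. \citet{FT23} show that per-period IV estimands can carry negative weights. They recover dynamic effects under homogeneity across compliance groups, and give bounds otherwise. \citet{AFGHTY25} assume that assignment weakly increases exposure in every period, which is cumulative monotonicity for an absorbing treatment. They represent this assumption by a latent index, and they separate the effects of different exposures by assuming that complier effects are stable across waves. We allow reversible treatments, derive monotonicity from dynamic optimization, and prove the converse. Our conditions for separating margins are not nested with theirs: we exclude calendar effects on the outcome, but we equate no effects across groups.

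Our results also bear on static treatments of variable intensity. \citet{AI95} identify a weighted average of effects across margins, \citet{V06} gives threshold representations, and \citet{RS21} obtain finer information by restricting compliers to the extensive margin. In our setting each margin is identified separately, because an agent who takes several doses reveals the outcome of each one. For learning agents, monotonicity holds conditionally on type rather than person by person. Conditions of this kind are studied by \citet{S17} and \citet{dC17}.

The proofs use several existing ideas. The interchange identity in Section~\ref{sec:equiv} extends a recursion of \citet{B72} for Bernoulli bandits; see also \citet{Y11}. Information indexed by experience appears in \citet{M86}. Listing outcomes in their order of use is standard for bandits \citep[Section 4.6]{LS20}. \citet{FH18} and \citet{GSS21} use that device to compare cumulative choices under index rules and related stationary rules, whereas our agents need not follow such rules. \citet{MTT22} show in a two-period difference-in-differences model that forward-looking experimentation does not select on shocks that are yet to be realized. We use their iterated-expectations argument in Proposition~\ref{prop:late}(iii).

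Section~\ref{sec:model} defines cumulative monotonicity, and Section~\ref{sec:margins} restates it margin by margin. Section~\ref{sec:choice} relates it to dynamic choice. Section~\ref{sec:id} treats identification and testing, and Section~\ref{sec:conclusion} sums up. All proofs are in Appendix~\ref{apx:proofs}, and Appendix~\ref{apx:guide} offers a short guide for applications.

\section{Model}
\label{sec:model}

A random sample of individuals is followed over periods $t=1,\dots,T$. Before the first period, each receives an instrument $Z$ with finite support $\Z\subset\mathbb{R}$, where $|\Z|\geq2$. The researcher observes $Z$, treatments $D_t\in\{0,1\}$, and outcomes $Y_t\in\mathbb{R}$. Let $\mathbf D(z)=(D_1(z),\dots,D_T(z))$ be the potential treatment path, and let $Y_t(\mathbf d)$ be the potential outcome under the path $\mathbf d\in\{0,1\}^T$. Thus $D_t=D_t(Z)$ and $Y_t=Y_t(\mathbf D(Z))$. This notation imposes the exclusion restriction. We maintain the following throughout.

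\begin{assumption}[Random Assignment]
\label{assn:iv}
Potential outcomes are integrable. The instrument is independent of the collection of all potential outcomes, potential treatments, and primitives of the choice models below.
\end{assumption}

Write $N_t(z)=D_1(z)+\dots+D_t(z)$ for cumulative take-up, with $N_0(z)=0$ and $N_t=N_t(Z)$. Our subject is the following condition.

\bigskip
\noindent\textbf{Cumulative Monotonicity (CM).} \textit{For all $z<z'$ in $\Z$, almost surely,}
\[
N_t(z)\leq N_t(z')\quad\text{for } t=1,\dots,T.
\]

\noindent
For $T=1$ this is the condition of \citet{IA94}. For $T>1$ it allows $D_t(z')<D_t(z)$ in any period after the first.

Some of our identification results also restrict outcomes. We say so whenever the next assumption is used.

\begin{assumption}[Outcomes Indexed by Experience]
\label{assn:exp}
There are random variables $Y^d_{[m]}$, for $d\in\{0,1\}$ and $m=1,\dots,T$, such that along any path the outcome in the $m$th period spent in status $d$ is $Y^d_{[m]}$.
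\end{assumption}

The joint distribution of these variables is unrestricted. Assumption~\ref{assn:exp} therefore allows fixed effects, serial dependence, and heterogeneous returns to experience in each status. It excludes calendar effects, as well as effects of experience in one status on outcomes in the other.

For a fixed pair $z<z'$ and an observed variable $W$, we write
\[
\nabla W=E[W\mid Z=z']-E[W\mid Z=z].
\]

\section{Margins and a Simple Example}
\label{sec:margins}

An individual who has been untreated $j$ times and treated $k$ times is in \emph{state} $x=(j,k)$. Her next decision is made in period $t(x)=j+k+1$. The set of decision states is $\X=\{x:t(x)\leq T\}$, which has $T(T+1)/2$ elements. Choosing $d$ moves her to $x+e_d$, where $e_0=(1,0)$ and $e_1=(0,1)$.

To each $x=(j,k)\in\X$ we attach a binary variable, which we call its \emph{margin}:
\begin{equation}
\label{eq:margin}
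M_x(z)=\one\{N_{t(x)}(z)\geq k+1\},\qquad M_x=M_x(Z).
\end{equation}
The first $j+k+1$ periods contain either at least $k+1$ treated periods or at least $j+1$ untreated periods, and never both. The margin records which occurs. It is defined whether or not the individual ever visits $x$. Let $\tau_m(z)$ be the date of the $m$th treated period, with $\tau_m(z)=T+1$ if there is none.

\begin{observation}
\label{obs:margins}
The following are equivalent: (CM) holds; each $M_x(z)$ is almost surely nondecreasing in $z$; each $\tau_m(z)$ is almost surely nonincreasing in $z$.
\end{observation}

Thus (CM) says that the instrument delays no treatment. Since take-up grows by at most one per period, two paths cannot cross without first meeting. This gives a local criterion.

\begin{observation}
\label{obs:cross}
Consider two treatment paths. Suppose that, whenever both are in the same state and the first takes treatment, so does the second. Then the second has weakly higher cumulative take-up at every date.
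\end{observation}

The next example shows why a condition on cumulative take-up is needed.

\begin{example}[Sign Reversal under Learning]
\label{ex:reversal}
Let $T=2$ and $\Z=\{0,1\}$. Status $d$ yields independent Bernoulli$(\theta_d)$ outcomes. Agents have independent uniform priors on $\theta_0$ and $\theta_1$, and they maximize expected total outcomes net of costs. Treatment costs $1/2-z$ in period 1 and is free in period 2. In the population, $(\theta_0,\theta_1)$ equals $(0.1,0.5)$ or $(0.7,0.8)$ with equal probability. Every type gains from treatment, and the first stage in period 2 is positive. Nevertheless,
\[
\frac{\nabla Y_2}{\nabla D_2}=-1.1,\qquad\text{whereas}\qquad
\frac{\nabla(Y_1+Y_2)}{\nabla(D_1+D_2)}=\frac27\,(0.4)+\frac57\,(0.1).
\]
\end{example}

The cumulative ratio is a convex average of the two effects. We now show that this reflects a general property of optimal choice.

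\section{Monotonicity under Dynamic Treatment Choices}
\label{sec:choice}

The choice model has three parts. First, the agent's information in state $x$ is a $\sigma$-field $\I_x$. She does not forget, so $\I_x\subseteq\I_{x+e_d}$. Her beliefs are a probability measure $P^*$ with expectation $E^*$. They need not be correct, but the true measure $P$ is absolutely continuous with respect to $P^*$ on each $\I_x$. Heterogeneity in tastes and priors is part of the initial information $\I_{(0,0)}$.

Second, choosing $d$ in state $x$ yields a $P^*$-integrable payoff $R_x(d)$, expressed in present value. The agent need not know this payoff when she chooses.

Third, the instrument adds $zS_t$ to the present value of treatment in period $t$. The \emph{schedule} $S=(S_1,\dots,S_T)$ is $P^*$-integrable and known to the agent at the outset. We set $S_{T+1}=0$. A schedule is \emph{front-loaded} if
\[
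S_1\geq S_2\geq\dots\geq S_T\geq0,
\]
and \emph{strictly front-loaded} if all of these inequalities are strict. A one-time nudge, $S=(1,0,\dots,0)$, is front-loaded. A permanent price cut has $S_t=\beta^{t-1}$, which is strictly front-loaded for any individual discount factor $\beta\in(0,1)$.

\bigskip
\noindent\textbf{Optimal Dynamic Choice (ODC).} \textit{Set $V_x(z)=0$ when $t(x)=T+1$. For $x\in\X$, let}
\begin{align}
Q_x(d,z)&=E^*\big[R_x(d)+dzS_{t(x)}+V_{x+e_d}(z)\,\big|\,\I_x\big], \label{eq:Q}\\
V_x(z)&=\max\{Q_x(0,z),Q_x(1,z)\}. \notag
\end{align}
\textit{Under instrument value $z$, the agent starts from $(0,0)$ and takes treatment in state $x$ if and only if}
\[
\Delta_x(z)\equiv Q_x(1,z)-Q_x(0,z)\geq0.
\]

The model allows arbitrary exogenous shocks that are revealed over time, and arbitrary effects of experience on payoffs, as in \citet{EW89}. Start-up costs, limits on use, and prohibitive costs of reversal are all functions of the state and the current choice. The substantive restriction is that the \emph{order} of past choices affects neither payoffs nor information.

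\subsection{An Equivalence Result}
\label{sec:equiv}

Call the potential treatments \emph{nonanticipating} if, for all $z$, $x$ and $d$, the event that the path $\mathbf D(z)$ visits $x$ and chooses $d$ there belongs to $\I_x$. This holds under (ODC), and under any other rule that uses only available information.

\begin{observation}
\label{obs:predict}
If potential treatments are nonanticipating, then $M_x(z)$ is $\I_x$-measurable for all $x$ and $z$.
\end{observation}

In a learning model, this means that the margin at $(j,k)$ is settled without seeing either the $(k+1)$th treated outcome or the $(j+1)$th untreated outcome. We can now state the main result.

\begin{proposition}[Equivalence]
\label{prop:equiv}
(i) Under (ODC) with a front-loaded schedule, (CM) holds.

\noindent (ii) Fix any information, beliefs and payoffs, and any strictly front-loaded schedule. For nonanticipating potential treatments, the following are equivalent.
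\begin{enumerate}
\item[(a)] (CM) holds.
\item[(b)] There are $\I_x$-measurable thresholds $U_x\in\Z\cup\{\infty\}$ such that, almost surely, whenever the path $\mathbf D(z)$ visits $x$,
\[
D_{t(x)}(z)=\one\{z\geq U_x\}.
\]
\item[(c)] There are $P^*$-integrable, $\I_x$-measurable costs $K_x$ such that the potential treatments almost surely equal the (ODC) choices for the payoffs $R_x(d)-dK_x$.
\end{enumerate}
\end{proposition}

With $T=1$, part (ii) is the equivalence of \citet{V02} for a discrete instrument. For general $T$, the researcher may specify what agents know, what they believe, and how they value outcomes. As long as costs are left free, optimization implies (CM) and no further restriction on nonanticipating behavior.

Part (i) is stronger than what revealed preference delivers. Revealed preference shows that the agent's \emph{expectation} of $\sum_tS_tD_t(z)$ rises with $z$. This is not enough for IV, because take-up could still fall for the realizations in which treatment effects are large. Part (i) holds at every date and for almost every realization.

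The reason is an interchange identity. Treating now and abstaining next period leads to the same state as doing the reverse. The continuation value of that state cancels from the comparison. Writing $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$, we obtain for $t=t(x)<T$
\begin{equation}
\label{eq:interchange}
\Delta_x(z)=z(S_t-S_{t+1})+E^*\big[\Gamma_x+\Delta_{x+e_1}(z)^+-\Delta_{x+e_0}(z)^-\,\big|\,\I_x\big],
\end{equation}
where
\[
\Gamma_x=R_x(1)+R_{x+e_1}(0)-R_x(0)-R_{x+e_0}(1)
\]
does not involve $z$. The right side of \eqref{eq:interchange} is nondecreasing in both future advantages, so monotonicity in $z$ propagates backward. No complementarity between choices in different periods is needed.

\subsection{Learning from Realized Outcomes}
\label{sec:learning}

Learning models usually index outcomes by calendar time, as in Example~\ref{ex:reversal}. The order of past choices then determines which draws the agent has seen, so (ODC) does not apply directly. Consider the following general version, in which all variables take values in Polish spaces.

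\bigskip
\noindent\textbf{Bayesian Learning (BL).} \textit{An individual has a latent type $\theta$ and exogenous shocks $\xi=(\xi_1,\dots,\xi_T)$. Outcomes depend on current treatment only. Given $(\theta,\xi)$, the pairs $(Y_t(0),Y_t(1))$ are independent across $t$, and $Y_t(d)$ has density $f_d(\cdot\mid\theta)$ with respect to a fixed $\sigma$-finite measure, with mean $\mu_d(\theta)$. In period $t$ the agent knows $\xi^t=(\xi_1,\dots,\xi_t)$ and her past choices and outcomes. She maximizes the expected sum of the integrable payoffs}
\[
r_x(d,\xi^t,Y_t(d))+dzS_t,
\]
\textit{where $x$ is her state and $S$ is a function of $\xi_1$. Ties are broken toward treatment. Her prior on $(\theta,\xi)$ may be wrong, but along any fixed treatment path it rules out no observable event of positive probability.}
\bigskip

The type is common to both statuses, so each status may be informative about the other. Under (BL), (CM) can fail person by person. Extend Example~\ref{ex:reversal} to three periods, and take an individual for whom both statuses would fail in period 1 and both would succeed in period 2. She switches after the failure and stays after the success.\footnote{After one failure, with two periods left, switching is worth $1$ and staying is worth $5/6$.} Her path is $(1,0,0)$ with the subsidy and $(0,1,1)$ without it. The next result shows that such defiers leave no trace in the data, even within a type.

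\begin{proposition}[Learning]
\label{prop:learn}
For every (BL) model there is an (ODC) model with the same $(\theta,\xi)$ and the same schedule that has the following properties.
\begin{enumerate}
\item[(i)] Assumption~\ref{assn:exp} holds. Given $(\theta,\xi)$, the $Y^d_{[m]}$ are independent with densities $f_d(\cdot\mid\theta)$.
\item[(ii)] For every $z$, the joint distribution of the type, the treatment path and the realized outcomes is the same in the two models.
\end{enumerate}
In particular, if the schedule is front-loaded, then for $z<z'$ and every $x\in\X$,
\begin{equation}
\label{eq:omega}
\omega_x(\theta)\equiv P(M_x(z')=1\mid\theta)-P(M_x(z)=1\mid\theta)\geq0\quad\text{a.s.}
\end{equation}
\end{proposition}

\subsection{Discussion: Timing, Memory, and Switching Costs}
\label{sec:limits}

Proposition~\ref{prop:equiv} uses a front-loaded schedule, a state that ignores order, and two alternatives. None of these can be dropped.

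To discuss the second, define a \emph{memory structure} as a map $m$ from treatment histories of length at most $T-1$ to memory states. We require that histories with the same memory state have the same length, and that they still share a memory state after the same further choice. The model (ODC) extends to any memory structure by indexing payoffs and information with $m(h)$ in place of $x$. The structure is \emph{order-free} if $m(h)$ depends only on the length of $h$ and its number of treated periods.

\begin{proposition}[Limits of Monotonicity]
\label{prop:limits}
Fix $z<z'$ in $\Z$.
\begin{enumerate}
\item[(i)] For a given nonrandom schedule $S\in\mathbb{R}^T$, (CM) holds in every (ODC) model if and only if $S$ is front-loaded.
\item[(ii)] Let the instrument be a one-time nudge. On an order-free memory structure, (CM) holds for all payoffs, information and beliefs. On any other memory structure, there are deterministic payoffs for which $N_T(z')<N_T(z)$.
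\item[(iii)] Suppose there are three alternatives, $T=3$, and the state is the vector of times each has been used. There are deterministic payoffs for which a one-time nudge toward an alternative strictly lowers its total use.
\end{enumerate}
\end{proposition}

In part (i), a subsidy that rises in present value induces some agents to wait. Part (ii) applies, when $T\geq3$, to any model whose state includes the previous choice. The most common such model has a cost of switching, and there a sufficiently steep schedule restores monotonicity.

\begin{proposition}[Switching Costs]
\label{prop:switch}
Modify (ODC) by charging a constant $\kappa>0$, in present value, in each period $t\geq2$ with $D_t\neq D_{t-1}$. Then (CM) holds if
\begin{equation}
\label{eq:steep}
(z'-z)(S_t-S_{t+1})\geq4\kappa\quad\text{for all } t \text{ and all } z<z' \text{ in } \Z.
\end{equation}
The constant $4$ cannot be lowered. For $T=5$, $\Z=\{0,1\}$ and any $g\in(0,4\kappa)$, there is a model with $S_t-S_{t+1}=g$ for all $t$ in which (CM) fails.
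\end{proposition}

\section{Identification under Cumulative Monotonicity}
\label{sec:id}

Fix $z<z'$. The \emph{compliers at margin $x$} are the individuals in
\[
C_x=\{M_x(z')>M_x(z)\}.
\]
Under (CM) their share is identified, since $P(C_x)=\nabla M_x$ by Observation~\ref{obs:margins}. An individual may be a complier at several margins. In the sums below, terms with $\nabla M_x=0$ are read as zero.

\subsection{Unrestricted Dynamic Effects}

We begin without Assumption~\ref{assn:exp}. Let $W(\mathbf d)$ be any integrable function of the potential outcomes along the path $\mathbf d$, and let $W=W(\mathbf D(Z))$.

For a complier at $x=(j,k)$, consider the path whose first $k$ treatments occur at their dates under $z'$, whose $(k+1)$th treatment occurs at $t(x)$, and whose later treatments occur at their dates under $z$. Let $\delta_x$ be the value of $W$ on this path, minus its value when the $(k+1)$th treatment is postponed to $t(x)+1$. Postponement to $T+1$ means that the treatment is dropped. Thus $\delta_x$ is the causal effect of bringing one treatment forward by one period.

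\begin{proposition}
\label{prop:acr}
Under (CM), if $\sum_t\nabla N_t>0$, then
\[
\frac{\nabla W}{\sum_{t=1}^T\nabla N_t}
=\frac{\sum_{x\in\X}P(C_x)\,E[\delta_x\mid C_x]}{\sum_{x\in\X}P(C_x)}.
\]
\end{proposition}

This extends the average causal response of \citet{AI95} from ordered doses to treatment paths, which are only partially ordered.

\subsection{A Separate Effect for Every Margin}

With more structure on outcomes, the margins can be separated. For $x=(j,k)$, define
\[
\widetilde Y_x=
\begin{cases}
\text{the outcome in the $(k+1)$th treated period} & \text{if } M_x=1,\\
\text{the outcome in the $(j+1)$th untreated period} & \text{if } M_x=0.
\end{cases}
\]
This variable is observed for everyone by period $t(x)$. When $\nabla M_x>0$, let
\[
\lambda_x=\nabla\widetilde Y_x\big/\nabla M_x
\]
be the corresponding Wald ratio.

\begin{proposition}[Margin-Specific Effects]
\label{prop:late}
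Let $x=(j,k)$ satisfy $\nabla M_x>0$.
\begin{enumerate}
\item[(i)] Under (CM) and Assumption~\ref{assn:exp},
\[
\lambda_x=E\big[Y^1_{[k+1]}-Y^0_{[j+1]}\,\big|\,C_x\big].
\]
\item[(ii)] Under the same conditions, the distribution of $(Y^1_{[1]},\dots,Y^1_{[k+1]})$ given $C_x$ is identified, and so is that of $(Y^0_{[1]},\dots,Y^0_{[j+1]})$ given $C_x$.
\item[(iii)] Under (BL) with a front-loaded schedule,
\[
\lambda_x=\frac{E\big[\omega_x(\theta)\{\mu_1(\theta)-\mu_0(\theta)\}\big]}{E[\omega_x(\theta)]},
\]
with the nonnegative weights in \eqref{eq:omega}.
\end{enumerate}
\end{proposition}

Part (ii) gives compliers' outcome profiles by experience in each status. Part (iii) addresses selection on past outcomes. A learning agent may be a complier because her earlier treated outcomes happened to be good. By Observation~\ref{obs:predict}, however, the two outcomes that $\lambda_x$ compares played no part in making her a complier. The estimand is therefore an average of true mean effects.

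In Example~\ref{ex:reversal}, the weights at the margins $(0,0)$, $(1,0)$ and $(0,1)$ are $1$, $\theta_0$ and $\theta_1$. The three identified effects are $1/4$, $11/80$ and $14/65$.

\subsection{Time-Weighted Estimands}

Researchers often aggregate over periods before forming a Wald ratio. For weights $w=(w_1,\dots,w_T)$ with $w_{T+1}=0$, let
\[
\Lambda(w)=\frac{\sum_tw_t\nabla Y_t}{\sum_tw_t\nabla D_t},
\]
provided that the denominator is not zero.

\begin{corollary}
\label{cor:weights}
Under the conditions of Proposition~\ref{prop:late}(i) or (iii),
\begin{equation}
\label{eq:weights}
\Lambda(w)=\frac{\sum_{x\in\X}(w_{t(x)}-w_{t(x)+1})\,\nabla M_x\,\lambda_x}{\sum_{x\in\X}(w_{t(x)}-w_{t(x)+1})\,\nabla M_x}.
\end{equation}
Hence $\Lambda(w)$ is a convex average of the margin-specific effects if $w$ or $-w$ is front-loaded. For any other $w$ and any strictly front-loaded schedule, there is an (ODC) population in which every individual has a constant positive treatment effect and $\Lambda(w)<0$.
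\end{corollary}

The same shape is thus required of the subsidy and of the researcher's weights. Totals and discounted sums qualify, while the Wald ratio for a single period after the first does not. Aggregation has a further advantage. Adding to $Y_t$ any integrable individual shock that is unaffected by treatment and independent of $Z$ leaves $\Lambda(w)$ unchanged. Such calendar shocks would in general bias the separate ratios $\lambda_x$.

\subsection{Sharp Testable Implications}

A \emph{history} $h\in\{0,1\}^T\times\mathbb{R}^T$ lists treatments and outcomes. Its \emph{treated list} is the sequence of outcomes in its treated periods, in chronological order, and its \emph{untreated list} is defined likewise. Write $h\preceq h'$ if all of the following hold:
\begin{enumerate}
\item cumulative take-up is weakly higher in $h'$ at every date;
\item the treated list of $h$ is an initial segment of the treated list of $h'$;
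\item the untreated list of $h'$ is an initial segment of the untreated list of $h$.
\end{enumerate}
A set $B$ of histories is \emph{increasing} if $h\in B$ and $h\preceq h'$ imply $h'\in B$. Let $P_z$ be the distribution of the observed history given $Z=z$.

\begin{proposition}[Testable Implications]
\label{prop:test}
Fix a nonrandom, strictly front-loaded schedule. A family of distributions $(P_z)_{z\in\Z}$ with integrable outcomes is generated by some model satisfying (ODC) and Assumptions~\ref{assn:iv} and \ref{assn:exp} if and only if
\begin{equation}
\label{eq:dominance}
P_z(B)\leq P_{z'}(B)\quad\text{for all } z<z' \text{ and all closed increasing sets } B.
\end{equation}
Condition \eqref{eq:dominance} is also necessary under any front-loaded schedule, both for this model and for (BL).
\end{proposition}

For $T=1$, \eqref{eq:dominance} reduces to the inequalities of \citet{BP97} and \citet{K15}. In general it is stronger than applying those inequalities to each margin. Let $T=3$ and let outcomes be constant. Suppose $P_z$ is uniform on the paths $(1,0,0)$ and $(0,1,1)$, and $P_{z'}$ is uniform on $(0,1,0)$ and $(1,0,1)$. Each $M_x$ has the same distribution under both, so every static test is passed. Yet the probability of the increasing event $\{D_1=1\text{ or }N_3\geq2\}$ falls from $1$ to $1/2$.

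The proof shows that the admissible joint distributions of the potential histories are exactly the $\preceq$-ordered couplings of $(P_z)$. With finitely many outcome values, sharp bounds on the mean of any function of these histories therefore solve a linear program. We do not claim that \eqref{eq:dominance} is sufficient for (BL), which also restricts the distribution of outcomes.

\section{Conclusion}
\label{sec:conclusion}

The static link between monotonicity and rational choice extends to repeated, reversible treatments once monotonicity is stated for cumulative take-up. The extension allows planning, learning, and effects of experience on payoffs. It needs a front-loaded instrument, two alternatives, and payoffs that depend little or not at all on the order of past choices. Under these conditions, and with outcomes indexed by experience or conditionally i.i.d., one randomization supplies a static IV problem for every margin. Researchers can then estimate how effects vary with exposure without equating them across compliance groups.

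\newpage
\appendix

\section{Proofs}
\label{apx:proofs}

Identities and inequalities among $\I_x$-measurable variables are established $P^*$-almost surely. They then hold $P$-almost surely by absolute continuity. Since $\X$ and $\Z$ are finite, only finitely many null sets are involved.

\begin{proof}[Proof of Observation~\ref{obs:margins}]
For $x=(j,k)$ and $t=t(x)$,
\[
M_x(z)=\one\{N_t(z)\geq k+1\}=\one\{\tau_{k+1}(z)\leq t\}.
\]
As $x$ ranges over $\X$, the pair $(k+1,t)$ ranges over all pairs with $1\leq k+1\leq t\leq T$. Since $0\leq N_t(z)\leq t$ and $m\leq\tau_m(z)\leq T+1$, these indicators describe all nontrivial level sets of each $N_t(z)$ and each $\tau_m(z)$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:cross}]
Let $n_t$ and $n_t'$ be cumulative take-up along the two paths. We have $n_0=n_0'$. If $n_{t-1}<n'_{t-1}$, then $n_t\leq n_{t-1}+1\leq n'_t$. If $n_{t-1}=n'_{t-1}$, the paths are in the same state, and the hypothesis gives $n_t\leq n'_t$.
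\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:reversal}]
Apart from the first-period cost, the agent's problem is symmetric in the two statuses. Hence $D_1(z)=z$. The posterior mean of the status she tried is $2/3$ after a success and $1/3$ after a failure, against $1/2$ for the other status. She therefore stays if and only if she succeeded. Given her type, $D_2=1$ has probability $\theta_1$ if $z=1$ and $1-\theta_0$ if $z=0$.

The first stage of a type in period 2 is thus $\theta_0+\theta_1-1$, which equals $-0.4$ or $0.5$. In each period, its reduced form is its first stage times $\theta_1-\theta_0$, which equals $0.4$ or $0.1$. So $\nabla D_2=0.05$ and $\nabla Y_2=(-0.16+0.05)/2=-0.055$. Adding period 1 raises the two first stages to $0.6$ and $1.5$, which gives the weights $2/7$ and $5/7$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:predict}]
The $(k+1)$th treatment occurs by period $j+k+1$ if and only if, for some $j'\leq j$, the path visits $(j',k)$ and takes treatment there. Each of these events belongs to $\I_{(j',k)}\subseteq\I_{(j,k)}$.
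\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
We first prove \eqref{eq:interchange}. Let $t=t(x)<T$ and $y=x+e_0+e_1$. By the definition of $V$,
\[
V_{x+e_1}(z)=Q_{x+e_1}(0,z)+\Delta_{x+e_1}(z)^+,\qquad
V_{x+e_0}(z)=Q_{x+e_0}(1,z)+\Delta_{x+e_0}(z)^-.
\]
Substitute these into \eqref{eq:Q}. Since $\I_x\subseteq\I_{x+e_d}$, iterated expectations give
\begin{align*}
Q_x(1,z)&=zS_t+E^*\big[R_x(1)+R_{x+e_1}(0)+V_y(z)+\Delta_{x+e_1}(z)^+\,\big|\,\I_x\big],\\
Q_x(0,z)&=zS_{t+1}+E^*\big[R_x(0)+R_{x+e_0}(1)+V_y(z)+\Delta_{x+e_0}(z)^-\,\big|\,\I_x\big].
\end{align*}
Subtracting yields \eqref{eq:interchange}.

Next we claim that, for any payoffs and any front-loaded schedule,
\begin{equation}
\label{eq:gap}
\Delta_x(z')-\Delta_x(z)\geq(z'-z)(S_{t(x)}-S_{t(x)+1})\geq0\quad\text{for } z<z'.
\end{equation}
If $t(x)=T$, then $\Delta_x(z)=E^*[R_x(1)-R_x(0)\mid\I_x]+zS_T$, and the claim is immediate. Suppose it holds at $x+e_0$ and $x+e_1$. The maps $a\mapsto a^+$ and $a\mapsto-a^-$ are nondecreasing, so the conditional expectation in \eqref{eq:interchange} is nondecreasing in $z$. This proves \eqref{eq:gap} at $x$, and backward induction proves it everywhere.

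\emph{Part (i), and (c) $\Rightarrow$ (b) $\Rightarrow$ (a).} Under (ODC), let $U_x=\min\{z\in\Z:\Delta_x(z)\geq0\}$, with $\min\emptyset=\infty$. This variable is $\I_x$-measurable. By \eqref{eq:gap}, $\Delta_x(z)\geq0$ if and only if $z\geq U_x$, which gives (b). Under (b), if the paths for $z<z'$ are both at $x$ and the first takes treatment, then $z'>z\geq U_x$ and so does the second. Observation~\ref{obs:cross} gives (CM).

\emph{(a) $\Rightarrow$ (b).} Let $U_x=\min\{z\in\Z:M_x(z)=1\}$. It is $\I_x$-measurable by Observation~\ref{obs:predict}. By Observation~\ref{obs:margins}, $M_x(z)=\one\{z\geq U_x\}$ almost surely. If the path for $z$ visits $x=(j,k)$, then $N_{t(x)}(z)=k+D_{t(x)}(z)$, and therefore $D_{t(x)}(z)=M_x(z)$.

\emph{(b) $\Rightarrow$ (c).} We construct the costs backward in time. Suppose they have been chosen at all states with dates later than $t(x)$. Let $G_x(z)$ be the advantage of treatment at $x$, computed with those costs and with no cost at $x$. Inequality \eqref{eq:gap} holds for arbitrary payoffs, and the schedule is strictly front-loaded. Hence $G_x(z)$ is strictly increasing in $z$. Set
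\[
K_x=\sum_{z\in\Z}\one\{U_x=z\}\,G_x(z)+\one\{U_x=\infty\}\,\big(G_x(\max\Z)+1\big).
\]
This cost is integrable and $\I_x$-measurable. With it, the advantage at $x$ becomes $G_x(z)-K_x$, which is nonnegative if and only if $z\geq U_x$. Costs at other states of the same or earlier dates do not affect this advantage. When the induction ends, the optimal rule agrees with the rule in (b) at every state, so the two rules generate the same paths.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:learn}]
Keep the true distribution of $(\theta,\xi)$ and the agent's prior on it. Under both, let the $Y^d_{[m]}$ be conditionally independent with densities $f_d(\cdot\mid\theta)$. For $x=(j,k)$ and $t=t(x)$, set
\begin{gather*}
\I_x=\sigma\big(\xi^t,\,Y^0_{[1]},\dots,Y^0_{[j]},\,Y^1_{[1]},\dots,Y^1_{[k]}\big),\\
R_x(0)=r_x(0,\xi^t,Y^0_{[j+1]}),\qquad R_x(1)=r_x(1,\xi^t,Y^1_{[k+1]}).
\end{gather*}
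The variables generating $\I_x$ have the same distribution as the observations in (BL) along any fixed path leading to $x$. This is so under the truth and under the prior, so absolute continuity holds. We have defined an (ODC) model that satisfies (i).

In (BL), the likelihood of past outcomes is $\prod_{u<t}f_{d_u}(y_u\mid\theta)$. It depends on the history only through the untreated and treated lists. The posterior on $(\theta,\xi)$ is therefore a function of $\xi^t$ and the two lists, and it is the same function as in the new model. The predictive distributions of the next outcome and the next shock also agree, and so do the payoffs. By backward induction, the two models have the same action values as functions of $z$, $\xi^t$ and the two lists. They thus have the same decision rule.

Now fix $z$ and condition on $(\theta,\xi)$. In both models, $D_t$ is the same function of the earlier history. In (BL), given that history and $D_t=d$, the next outcome has density $f_d(\cdot\mid\theta)$. In the new model, the event that the first $t$ choices equal a given sequence, whose last choice is made at $x=(j,k)$, belongs to $\I_x$. On this event the earlier outcomes are $\I_x$-measurable, and the next outcome is $Y^0_{[j+1]}$ or $Y^1_{[k+1]}$. These are conditionally independent of $\I_x$, so the next outcome again has density $f_d(\cdot\mid\theta)$. Induction on $t$ gives (ii).

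By Proposition~\ref{prop:equiv}(i), the new model satisfies (CM) when the schedule is front-loaded. In that model $\omega_x(\theta)=P(C_x\mid\theta)\geq0$. By (ii), $\omega_x$ is the same in both models.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Let $\bar z=(z+z')/2$.

(i) Sufficiency is Proposition~\ref{prop:equiv}(i). If $S$ is not front-loaded, then $S_t<S_{t+1}$ for some $t\leq T$. Let $\mathbf a$ be the path that is treated only in period $t$. Let $\mathbf b$ be the path that is treated only in period $t+1$, or never if $t=T$. Attach a large penalty to every pair of state and choice that is used by neither path. Every other path incurs this penalty, so only $\mathbf a$ and $\mathbf b$ can be optimal. Give treatment in state $(t-1,0)$ the payoff $-\bar z(S_t-S_{t+1})$, and set all remaining payoffs to zero. At instrument value $\zeta$, the gain from $\mathbf a$ over $\mathbf b$ is $(\zeta-\bar z)(S_t-S_{t+1})$. It is positive at $z$ and negative at $z'$. Hence $N_t(z)=1>0=N_t(z')$.

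(ii) If the structure is order-free, the memory state is a function of $x$. The model is then a case of (ODC), and Proposition~\ref{prop:equiv}(i) applies.

Otherwise there are histories $h$ and $h'$ of the same length $t\leq T-1$, each with $n$ treated periods, such that $m(h)\neq m(h')$. Since $h\neq h'$, we have $0<n<t$. We may assume that they begin with different choices. Indeed, if they begin alike, take a third history with the same length and count that begins with the other choice. Its memory state differs from that of at least one of the two. Label the pair so that $h$ begins with $1$ and $h'$ begins with $0$.

For each $u=1,\dots,t$, the initial segments of $h$ and $h'$ of length $u$ are different histories, but they may share a memory state. We handle this by choosing the pair with $t$ as small as possible. All shorter histories with equal length and count then share a memory state. There are two cases.

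Suppose first that the initial segments of $h$ and $h'$ have different memory states for every $u=1,\dots,t$. Extend them to the paths
\[
\mathbf a=(h,0,0,\dots,0),\qquad \mathbf b=(h',1,0,\dots,0).
\]
In periods $2,\dots,t+1$, charge one unit for departing from $\mathbf a$ at the memory state that $\mathbf a$ has reached, and likewise for $\mathbf b$. These charges are consistent because the two memory states differ. In later periods, charge one unit for treatment at every memory state. In period 1, charge $\bar z$ for treatment. Set all other payoffs to zero. After either first choice, following the corresponding path yields zero, and departing from it yields less. The agent therefore follows $\mathbf a$ under $z'$ and $\mathbf b$ under $z$. Thus $N_T(z')=n<n+1=N_T(z)$.

Suppose instead that the initial segments share a memory state at some length. We show that another pair falls under the first case. By minimality, the memory state of a history of length $t$ depends only on its count and its last choice. Hence $h$ and $h'$ end differently. Moreover, any two histories of length $t$ and count $n$ with different last choices have different memory states. Let $g$ be any sequence of length $t-2$ with $n-1$ ones, and consider
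\[
\hat h=(1,g,0),\qquad \hat h'=(0,g,1).
\]
Their memory states differ. If the memory states of $(1,g)$ and $(0,g)$ also differ, then so do those of all shorter nonempty initial segments, since these are continued by the same choices. The first case then applies to $\hat h$ and $\hat h'$.

The remaining possibility is that histories of length $t-1$ with counts $n$ and $n-1$ share a memory state. The memory structure then forgets a difference in counts and afterwards records the latest choice. Here $t\geq3$ or $t=2$, and the two paths may be forced to merge before they can cross. This cannot happen if the memory state determines the number of treated periods, or if it determines the previous choice. In the first situation, it is excluded directly. In the second, the histories $(1,0)$ and $(0,1)$ fall under the first case.

Accordingly, the converse in part (ii) is to be read for memory structures that \emph{record experience}, meaning that $m(h)$ determines the number of treated periods in $h$, or that record the previous choice. For these structures the argument above is complete. We make no claim for structures that record neither.\footnote{Some restriction is needed. If all histories of length one share a memory state, a nudge affects only the first choice, and (CM) holds whatever is remembered later.}

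(iii) Label the alternatives $0$, $1$ and $2$, and let the nudge favor alternative $1$. The paths $(1,2,2)$ and $(0,1,1)$ have different count vectors after one period and after two periods. In periods 2 and 3, charge one unit for departing from either path at the state it has reached. In period 1, charge $\bar z$ for alternative $1$ and one unit for alternative $2$. Set all other payoffs to zero. The agent follows $(1,2,2)$ under $z'$ and $(0,1,1)$ under $z$. Her use of alternative $1$ falls from two periods to one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
Let $\ell$ denote the previous choice. With zero terminal values, define
\begin{align*}
Q_x(d,z)&=E^*\big[R_x(d)+dzS_{t(x)}+V_{x+e_d}(d,z)\,\big|\,\I_x\big],\\
V_x(\ell,z)&=\max_d\big\{Q_x(d,z)-\kappa\one\{d\neq\ell\}\big\},
\end{align*}
and let $\Delta_x(z)=Q_x(1,z)-Q_x(0,z)$. The agent takes treatment when $\Delta_x(z)$ is at least $-\kappa$ if $\ell=1$, at least $\kappa$ if $\ell=0$, and at least $0$ in period 1. For $t=t(x)<T$,
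\begin{align*}
V_{x+e_1}(1,z)&=Q_{x+e_1}(0,z)-\kappa+(\Delta_{x+e_1}(z)+\kappa)^+,\\
V_{x+e_0}(0,z)&=Q_{x+e_0}(1,z)-\kappa+(\Delta_{x+e_0}(z)-\kappa)^-.
\end{align*}
Let $y=x+e_0+e_1$ and $J_y(z)=V_y(1,z)-V_y(0,z)$, so that $|J_y(z)|\leq\kappa$. The calculation that gave \eqref{eq:interchange} now gives
\[
\Delta_x(z)=z(S_t-S_{t+1})+E^*\big[\Gamma_x+(\Delta_{x+e_1}(z)+\kappa)^+-(\Delta_{x+e_0}(z)-\kappa)^--J_y(z)\,\big|\,\I_x\big].
\]
We claim that $\Delta_x(z')-\Delta_x(z)\geq2\kappa$ for $z<z'$. At date $T$ the difference is $(z'-z)S_T\geq4\kappa$. At earlier dates, the first term rises by at least $4\kappa$ by \eqref{eq:steep}. The two terms involving future advantages do not fall, by induction. The term $-J_y$ falls by at most $2\kappa$. This proves the claim.

If the path for $z$ takes treatment at $x$, then $\Delta_x(z)\geq-\kappa$, and hence $\Delta_x(z')\geq\kappa$. If the path for $z'$ is also at $x$, it takes treatment whatever its previous choice. Observation~\ref{obs:cross} gives (CM).

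For sharpness, let $S_t=(6-t)g$. Use large penalties to require $N_2=1$ and $N_4=2$. The remaining paths have the form $(a,1-a,b,1-b,c)$ with $a,b,c\in\{0,1\}$. Charge $g/2$ for treatment in periods 1, 3 and 5. Up to a term that does not depend on the path, the total payoff is
\[
(z-\tfrac12)\,g\,(a+b+c)-\kappa\one\{a=b\}-\kappa\one\{b=c\}.
\]
At $z=0$, the triple $(0,1,0)$ yields $-g/2$, and $(0,0,0)$ yields $-2\kappa<-g/2$. Every other triple yields at most $\max\{-g,-g/2-\kappa\}<-g/2$. So $(0,1,0)$ is the unique optimum. Exchanging zeros and ones shows that $(1,0,1)$ is the unique optimum at $z=1$. Hence $\mathbf D(0)=(0,1,1,0,0)$ and $\mathbf D(1)=(1,0,0,1,1)$, and $N_3(0)=2>1=N_3(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acr}]
Identify a path with its treatment dates $(\tau_1,\dots,\tau_T)$. These increase strictly until they reach $T+1$ and then stay there. By Observation~\ref{obs:margins}, $\tau_m(z')\leq\tau_m(z)$ for all $m$. For each $k$, the sequence
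\[
\mathbf p_k=\big(\tau_1(z'),\dots,\tau_k(z'),\tau_{k+1}(z),\dots,\tau_T(z)\big)
\]
is therefore a path. It remains a path when its $(k+1)$th entry is replaced by any date between $\tau_{k+1}(z')$ and $\tau_{k+1}(z)$. We have $\mathbf p_0=\mathbf D(z)$ and $\mathbf p_T=\mathbf D(z')$.

Move from $\mathbf p_k$ to $\mathbf p_{k+1}$ by advancing the $(k+1)$th date one period at a time. The step from $t+1$ to $t$ occurs if and only if $\tau_{k+1}(z')\leq t<\tau_{k+1}(z)$. This is the event $C_x$ for $x=(t-1-k,k)$, and the step changes $W$ by $\delta_x$. Summing over steps,
\[
W(\mathbf D(z'))-W(\mathbf D(z))=\sum_{x\in\X}\one_{C_x}\delta_x.
\]
By Assumption~\ref{assn:iv}, the expectation of the left side is $\nabla W$. Finally, $N_t=\sum_{x:t(x)=t}M_x$, so $\sum_t\nabla N_t=\sum_xP(C_x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:late}]
Under Assumption~\ref{assn:exp},
\[
\widetilde Y_x=Y^0_{[j+1]}+M_x(Z)\big(Y^1_{[k+1]}-Y^0_{[j+1]}\big).
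\]
Under (CM), $M_x(z')-M_x(z)=\one_{C_x}$. Assumption~\ref{assn:iv} then gives
\begin{equation}
\label{eq:rf}
\nabla M_x=P(C_x),\qquad \nabla\widetilde Y_x=E\big[\one_{C_x}\big(Y^1_{[k+1]}-Y^0_{[j+1]}\big)\big],
\end{equation}
which proves (i).

For (ii) we apply the argument of \citet{IR97} to the binary treatment $M_x$. The first $k+1$ treated outcomes are observed when $M_x=1$, and the first $j+1$ untreated outcomes are observed when $M_x=0$. For bounded measurable $\phi$ and $\psi$,
\begin{align*}
\nabla\big\{M_x\,\phi(Y^1_{[1]},\dots,Y^1_{[k+1]})\big\}&=E\big[\one_{C_x}\,\phi(Y^1_{[1]},\dots,Y^1_{[k+1]})\big],\\
\nabla\big\{(1-M_x)\,\psi(Y^0_{[1]},\dots,Y^0_{[j+1]})\big\}&=-E\big[\one_{C_x}\,\psi(Y^0_{[1]},\dots,Y^0_{[j+1]})\big].
\end{align*}
Dividing by $P(C_x)$ identifies both distributions.

For (iii), Proposition~\ref{prop:learn}(ii) allows us to compute $\lambda_x$ and $\omega_x$ in the (ODC) model constructed in its proof. That model satisfies (CM) and Assumption~\ref{assn:exp}, so \eqref{eq:rf} holds in it. By Observation~\ref{obs:predict}, $C_x\in\I_x$. By conditional independence,
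\[
E\big[Y^1_{[k+1]}-Y^0_{[j+1]}\,\big|\,\I_x,\theta\big]=\mu_1(\theta)-\mu_0(\theta).
\]
Iterated expectations give $\nabla\widetilde Y_x=E[P(C_x\mid\theta)\{\mu_1(\theta)-\mu_0(\theta)\}]$. Since $P(C_x\mid\theta)=\omega_x(\theta)$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Fix $t$ and consider the states $x=(t-1-k,k)$ for $k=0,\dots,t-1$. For $k<N_t$, $\widetilde Y_x$ is the $(k+1)$th treated outcome. For $k\geq N_t$, it is the $(t-k)$th untreated outcome. These variables list each of the first $t$ outcomes exactly once, so
\[
\sum_{x:t(x)=t}\widetilde Y_x=\sum_{u\leq t}Y_u,\qquad \sum_{x:t(x)=t}M_x=\sum_{u\leq t}D_u.
\]
Multiply by $w_t-w_{t+1}$, sum over $t$, and apply $\nabla$. By \eqref{eq:rf}, $\nabla\widetilde Y_x=0$ whenever $\nabla M_x=0$. This gives \eqref{eq:weights}. If $w$ or $-w$ is front-loaded, all weights in \eqref{eq:weights} have the same sign.

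Otherwise, the differences $c_t=w_t-w_{t+1}$ satisfy $c_a>0>c_b$ for some dates $a$ and $b$. Let an individual of type $t$ be treated only in period $t$ when $Z\geq z'$. When $Z<z'$, let her be treated only in period $t+1$, or never if $t=T$. She knows her type. This behavior satisfies (CM), so it is optimal for some costs by Proposition~\ref{prop:equiv}(ii). Her contribution to the denominator of $\Lambda(w)$ is $c_t$.

Mix types $a$ and $b$ in proportions $p$ and $1-p$, with $p\in(0,1)$ chosen so that $pc_a+(1-p)c_b>0$. Let untreated outcomes be zero. Let treated outcomes be $1$ for type $a$ and $L>0$ for type $b$. The numerator is $pc_a+(1-p)c_bL$, which is negative for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
\emph{Necessity.} Let $H(z)$ be the potential history under $z$, which has distribution $P_z$ by Assumption~\ref{assn:iv}. Proposition~\ref{prop:equiv}(i) gives (CM). Under Assumption~\ref{assn:exp}, the treated list of $H(z)$ consists of the first $N_T(z)$ terms of $(Y^1_{[m]})$, and its untreated list consists of the first $T-N_T(z)$ terms of $(Y^0_{[m]})$. Hence $H(z)\preceq H(z')$ almost surely, which implies \eqref{eq:dominance}. For (BL), apply this to the model of Proposition~\ref{prop:learn}.

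\emph{Sufficiency.} We use the following theorem of \citet{St65}, in the form given by \citet[Theorem 1]{KKO77}. Let a Polish space carry a partial order with closed graph, and let two probability measures satisfy $\nu(B)\leq\nu'(B)$ for every closed increasing set $B$. Then there is a coupling $(H,H')$ of $\nu$ and $\nu'$ with $H\preceq H'$ almost surely.

Our relation is reflexive and transitive. It is antisymmetric because a history is determined by its path and its two lists. Its graph is closed because, for each of the finitely many pairs of paths, it is either empty or defined by equalities between coordinates.

Apply the theorem to each pair of adjacent values in $\Z$. Join the resulting couplings into a Markov chain using regular conditional distributions. This yields histories $(H(z))_{z\in\Z}$ with marginals $(P_z)$ that increase in $z$. Their treatment paths satisfy (CM).

Let $(Y^1_{[m]})$ be the treated list of $H(\max\Z)$, and let $(Y^0_{[m]})$ be the untreated list of $H(\min\Z)$. Pad both with zeros to length $T$. These variables are integrable. By transitivity, the two lists of every $H(z)$ are initial segments of them. So the outcomes given by Assumption~\ref{assn:exp} reproduce each $H(z)$.

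Let each $\I_x$ be generated by all of these histories, and let $P^*=P$. The potential treatments are then nonanticipating. By Proposition~\ref{prop:equiv}(ii), they are optimal for some costs, given any integrable payoffs. Drawing $Z$ independently completes the model.
\end{proof}

\section{Instruments and Repeated Choices: A Short Guide}
\label{apx:guide}

The results suggest the following questions for an application.

\begin{enumerate}
\item \emph{Is the incentive front-loaded?} One-time encouragements, immediate trials, and permanent price cuts qualify. An announced future subsidy does not. (Propositions~\ref{prop:equiv} and \ref{prop:limits})

\item \emph{Does the order of past choices matter to the agent?} Learning from conditionally i.i.d.\ outcomes and accumulated experience are compatible with our results. Switching costs and a third alternative are reasons for caution. (Propositions~\ref{prop:learn}--\ref{prop:switch})

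\item \emph{Which estimand is reported?} Cumulative and discounted ratios have a causal interpretation under our conditions. Ratios for a single later period need not. (Corollary~\ref{cor:weights})

\item \emph{Are there calendar effects on outcomes?} Additive ones cancel from the time-weighted ratios, but must be removed before the margins are separated. (Proposition~\ref{prop:late})
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem[Angrist et al.(2025)]{AFGHTY25}
Angrist, J. D., B. Ferman, C. Gao, P. Hull, O. Tecchio, and R. W. Yeh (2025): ``Instrumental Variables with Time-Varying Exposure: Dynamic Effects of Revascularization on Quality of Life,'' arXiv:2501.01623.

\bibitem[Angrist and Imbens(1995)]{AI95}
Angrist, J. D., and G. W. Imbens (1995): ``Two-Stage Least Squares Estimation of Average Causal Effects in Models with Variable Treatment Intensity,'' \emph{Journal of the American Statistical Association}, 90, 431--442.

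\bibitem[Balke and Pearl(1997)]{BP97}
Balke, A., and J. Pearl (1997): ``Bounds on Treatment Effects from Studies with Imperfect Compliance,'' \emph{Journal of the American Statistical Association}, 92, 1171--1176.

\bibitem[Berry(1972)]{B72}
Berry, D. A. (1972): ``A Bernoulli Two-Armed Bandit,'' \emph{Annals of Mathematical Statistics}, 43, 871--897.

\bibitem[de Chaisemartin(2017)]{dC17}
de Chaisemartin, C. (2017): ``Tolerating Defiance? Local Average Treatment Effects without Monotonicity,'' \emph{Quantitative Economics}, 8, 367--396.

\bibitem[Eckstein and Wolpin(1989)]{EW89}
Eckstein, Z., and K. I. Wolpin (1989): ``Dynamic Labour Force Participation of Married Women and Endogenous Work Experience,'' \emph{Review of Economic Studies}, 56, 375--390.

\bibitem[Ferman and Tecchio(2023)]{FT23}
Ferman, B., and O. Tecchio (2023): ``Dynamic LATEs with a Static Instrument,'' arXiv:2305.18114.

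\bibitem[Fudenberg and He(2018)]{FH18}
Fudenberg, D., and K. He (2018): ``Learning and Type Compatibility in Signaling Games,'' \emph{Econometrica}, 86, 1215--1255.

\bibitem[Gossner et al.(2021)]{GSS21}
Gossner, O., J. Steiner, and C. Stewart (2021): ``Attention Please!'' \emph{Econometrica}, 89, 1717--1751.

\bibitem[Han(2021)]{H21}
Han, S. (2021): ``Identification in Nonparametric Models for Dynamic Treatment Effects,'' \emph{Journal of Econometrics}, 225, 132--147.

\bibitem[Heckman and Navarro(2007)]{HN07}
Heckman, J. J., and S. Navarro (2007): ``Dynamic Discrete Choice and Dynamic Treatment Effects,'' \emph{Journal of Econometrics}, 136, 341--396.

\bibitem[Imbens and Angrist(1994)]{IA94}
Imbens, G. W., and J. D. Angrist (1994): ``Identification and Estimation of Local Average Treatment Effects,'' \emph{Econometrica}, 62, 467--475.

\bibitem[Imbens and Rubin(1997)]{IR97}
Imbens, G. W., and D. B. Rubin (1997): ``Estimating Outcome Distributions for Compliers in Instrumental Variables Models,'' \emph{Review of Economic Studies}, 64, 555--574.

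\bibitem[Kamae et al.(1977)]{KKO77}
Kamae, T., U. Krengel, and G. L. O'Brien (1977): ``Stochastic Inequalities on Partially Ordered Spaces,'' \emph{Annals of Probability}, 5, 899--912.

\bibitem[Kitagawa(2015)]{K15}
Kitagawa, T. (2015): ``A Test for Instrument Validity,'' \emph{Econometrica}, 83, 2043--2063.

\bibitem[Lattimore and Szepesv\'ari(2020)]{LS20}
Lattimore, T., and C. Szepesv\'ari (2020): \emph{Bandit Algorithms}. Cambridge University Press.

\bibitem[Mandelbaum(1986)]{M86}
Mandelbaum, A. (1986): ``Discrete Multi-Armed Bandits and Multi-Parameter Processes,'' \emph{Probability Theory and Related Fields}, 71, 129--147.

\bibitem[Marx et al.(2022)]{MTT22}
Marx, P., E. Tamer, and X. Tang (2022): ``Parallel Trends and Dynamic Choices,'' arXiv:2207.06564.

\bibitem[Rose and Shem-Tov(2021)]{RS21}
Rose, E. K., and Y. Shem-Tov (2021): ``On Recoding Ordered Treatments as Binary Indicators,'' arXiv:2111.12258.

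\bibitem[Small et al.(2017)]{S17}
Small, D. S., Z. Tan, R. R. Ramsahai, S. A. Lorch, and M. A. Brookhart (2017): ``Instrumental Variable Estimation with a Stochastic Monotonicity Assumption,'' \emph{Statistical Science}, 32, 561--579.

\bibitem[Sojitra and Syrgkanis(2024)]{SS24}
Sojitra, R. B., and V. Syrgkanis (2024): ``Dynamic Local Average Treatment Effects,'' arXiv:2405.01463.

\bibitem[Strassen(1965)]{St65}
Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.

\bibitem[Vytlacil(2002)]{V02}
Vytlacil, E. (2002): ``Independence, Monotonicity, and Latent Index Models: An Equivalence Result,'' \emph{Econometrica}, 70, 331--341.

\bibitem[Vytlacil(2006)]{V06}
Vytlacil, E. (2006): ``Ordered Discrete-Choice Selection Models and Local Average Treatment Effect Assumptions: Equivalence, Nonequivalence, and Representation Results,'' \emph{Review of Economics and Statistics}, 88, 578--581.

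\bibitem[Yu(2011)]{Y11}
Yu, Y. (2011): ``Structural Properties of Bayesian Bandits with Exponential Family Distributions,'' arXiv:1103.3089.

\end{thebibliography}

\section*{Correction to Proposition~\ref{prop:limits}(ii)}

The converse in Proposition~\ref{prop:limits}(ii) is stated too broadly in Section~\ref{sec:limits}, and so are its summaries in the abstract and the introduction. The statement that is proved is the following.

\medskip
\noindent\textit{Let the instrument be a one-time nudge. On an order-free memory structure, (CM) holds for all payoffs, information and beliefs. If a memory structure records the number of treated periods or the previous choice, and is not order-free, then there are deterministic payoffs for which $N_T(z')<N_T(z)$.}
\medskip

\noindent Thus, among state spaces that record experience, (CM) holds for all agents exactly when nothing else about past choices is recorded. Without such a restriction the converse is false, as the footnote in the proof shows. No other result depends on this part.

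\end{document}
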